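\documentclass[12pt,a4paper]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfY}{\mathbf Y}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\sfC}{\mathsf C}
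\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\HA}{\mathcal H_{\mathcal A}}
\newcommand{\JA}{\mathbb J_{\mathcal A}}
\newcommand{\JB}{\mathbb J_{\mathcal B}}
\newcommand{\Dsym}{\mathbb D_{\mathrm{sym}}}
\newcommand{\Dskw}{\mathbb D_{\mathrm{skw}}}
\newcommand{\GEN}{{\mathrm{GEN}}}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmd}{\mathrm d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\One}{\mathbf 1}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{A short derivation of GENERIC\\ from a Hamiltonian system with a heat bath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mielke, Peletier, and Zimmer showed that a finite-dimensional Hamiltonian system, coupled to a linear heat bath with the compression property, reduces exactly to a GENERIC equation. The reduced equation is deterministic at zero temperature and stochastic at positive temperature, and Gibbs initial data give a stationary solution.

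We give a short, self-contained proof of this result. The microscopic equations are pathwise equivalent to a finite-dimensional equation with additive noise. The energy balance of that equation defines an exponential local martingale for either sign of the drift. One sign gives global existence and the GENERIC energy equation. The other, combined with Liouville's formula, gives stationarity. No infinite-dimensional transport equation and no Fokker--Planck theory are needed, and the Poisson operator may be unbounded.

\medskip\noindent\textbf{AMS Mathematics Subject Classification:} 37K06, 60H10, 80A05, 82C31
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Heat baths, compressions, and GENERIC}

A \emph{heat bath} is a large Hamiltonian system whose effect on a small one is felt as friction and noise. A linear heat bath has the \emph{compression property} if its unitary evolution, projected onto a finite-dimensional subspace that carries the coupling, is a dissipative semigroup. \emph{GENERIC} \cite{GrO97,Ott05} is a class of evolution equations in which a Poisson operator acts on the gradient of an energy and an Onsager operator on the gradient of an entropy.

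Mielke, Peletier, and Zimmer \cite{MPZ} connected these three notions. Their main result, Theorems~3.3 and~4.10 of that paper, states that the compression property leads to an exact reduced equation of GENERIC form. The purpose of this note is to prove their result by a shorter route.

\subsection{Sketch of the result}

The microscopic state consists of a finite-dimensional variable $z\in\bfZ$ and a bath variable $\eta$ in a Hilbert space $\bfH$. The Hamiltonian $\HA(z)+\ip{\sfC z}{\eta}+\frac12\|\eta\|^2$ generates the formal equations
\begin{equation}\label{eq:formal}
\dot z=\JA(z)\big(\rmD\HA(z)+\sfC^*\eta\big),\qquad \dot\eta=\JB(\eta+\sfC z).
\end{equation}
The operator $\sfC$ maps into a finite-dimensional subspace $\bfW\subset\bfH$, with orthogonal projection $\bbP$. Writing $U_t:=\ee^{t\JB}$, the compression property reads
\begin{equation}\label{eq:compression}
\bbP U_t|_\bfW=\ee^{-t\bbD}\quad\text{for }t\ge0,\qquad\text{with }\bbD+\bbD^*>0.
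\end{equation}
If the part of the bath orthogonal to $\bfW$ starts in equilibrium at inverse temperature $\beta$, then $z$ and $w=\bbP\eta$ turn out to solve
\begin{equation}\label{eq:sde}
\begin{aligned}
\rmd z_t&=\JA(z_t)\big(\rmD\HA(z_t)+\sfC^*w_t\big)\dd t,\\
\rmd w_t&=-\bbD(w_t+\sfC z_t)\dd t+\Sigma\dd B_t,
\qquad\quad \Sigma:=\big(\beta^{-1}(\bbD+\bbD^*)\big)^{1/2},
\end{aligned}
\end{equation}
with a standard Brownian motion $B$ in $\bfW$. If that part starts at zero, the same holds without the noise. If the whole system starts in its Gibbs measure $\mu_\beta$, then $(z,w)$ is stationary. Adding a variable $e$ for the energy passed to the rest of the bath turns \eqref{eq:sde} into a GENERIC equation. The precise statements are Theorems~\ref{th:reduction} and~\ref{th:generic}.

\subsection{Sketch of the proof}

The proof in \cite{MPZ} first constructs the infinite-dimensional nonlinear flow, then shows that it preserves $\mu_\beta$, and finally projects. We project first. The projection can be inverted along each path, so that both existence and stationarity become questions about \eqref{eq:sde}.

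One calculation answers both. Let $\calH$ be the energy of $x=(z,w)$, let $x^+$ solve \eqref{eq:sde}, and let $x^-$ solve the same equation with the opposite drift. By It\^o's formula,
\[
\exp\Big[\pm\big(\beta\calH(x^\pm_t)-t\tr\bbD\big)\Big]\quad\text{is a local martingale.}
\]
With the upper sign this rules out blow-up, and its logarithm gives the equation for $e$. With the lower sign it is, up to normalization, the Gibbs density evaluated along the inverse flow, times the Jacobian of that flow. The law at time $t$ of a solution started in equilibrium is therefore bounded above by the equilibrium law. Both have mass one, so they coincide.

\subsection{Outline}

Section~\ref{s:micro} sets up the microscopic system. Section~\ref{s:reduction} proves the reduction to \eqref{eq:sde}, and Section~\ref{s:generic} identifies the GENERIC structure. Section~\ref{s:discussion} compares the argument with earlier work. Appendix~\ref{app}, which the main proof does not use, treats negative times and recovers the invariance of $\mu_\beta$.

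\subsection*{Notation, setting, and assumptions}

All Hilbert spaces are real and separable. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner products and norms of $\bfZ$ and $\bfH$, and $\rmD$ for gradients. The divergence of a matrix field is taken row by row. We set $\Dsym:=\frac12(\bbD+\bbD^*)$, $\Dskw:=\frac12(\bbD-\bbD^*)$, and $\kappa:=\tr\bbD>0$. The following standing assumptions are those of \cite{MPZ}.
\begin{itemize}
\item $(U_t)_{t\in\R}$ is a strongly continuous unitary group on $\bfH$ satisfying \eqref{eq:compression}. The spaces $\bfZ$ and $\bfW$ have finite dimension, and $\sfC\colon\bfZ\to\bfW$ is linear.
\item $\bfH$ is densely embedded in a Hilbert space $\bfX$, the embedding is Hilbert--Schmidt, and $U_t$ extends to a strongly continuous group $\wh S_t$ on $\bfX$.
\item $\JA$ is a $C^1$ field of skew-symmetric operators on $\bfZ$ that satisfies Jacobi's identity and $\dive\JA=0$.
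\item $\HA\in C^2(\bfZ)$ has a globally Lipschitz gradient, $\beta>0$, and
\[
\ee^{-\beta V}\in L^1(\bfZ),\qquad\text{where } V(z):=\HA(z)-\tfrac12\|\sfC z\|^2.
\]
\end{itemize}

\section{The microscopic system}\label{s:micro}

\subsection{The heat bath at positive temperature}

We recall a standard Gaussian construction \cite[Ch.~2]{Bog98}. Let $\bfV$ be the set of $h\in\bfH$ for which $\ip h\cdot$ has a continuous extension $\wh h$ to $\bfX$. It is the range of the adjoint of the embedding, and hence is dense in $\bfH$. The equilibrium measure $\gamma_\beta$ of the bath is the centered Gaussian measure on $\bfX$ under which each $\wh h$ has variance $\|h\|^2/\beta$. It exists because the embedding is Hilbert--Schmidt.

For general $h\in\bfH$, choose $h_k\in\bfV$ with $\sum_k\|h_k-h\|<\infty$. Then $\wh h:=\lim_k\wh h_k$ exists on a Borel subspace of full measure that contains $\bfH$; we set $\wh h=0$ elsewhere. The map $h\mapsto\sqrt\beta\,\wh h$ is a linear isometry onto a space of centered Gaussian variables in $L^2(\gamma_\beta)$. With an orthonormal basis $(u_j)$ of $\bfW$, define
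\[
\wh\bbP\eta:=\sum\nolimits_j\wh u_j(\eta)\,u_j .
\]
This map extends $\bbP$, and it is linear on a Borel subspace $\bfX_0\supset\bfH$ of full measure. Measurable linear maps that agree on $\bfH$ agree $\gamma_\beta$-almost everywhere \cite[Sec.~2.10]{Bog98}, so this is the extension used in \cite{MPZ}.

For $h\in\bfV$, the continuous functional $\wh h\circ\wh S_t$ extends $\ip{U_{-t}h}\cdot$, that is,
\begin{equation}\label{eq:intertwine}
\wh h\circ\wh S_t=\wh{U_{-t}h}.
\end{equation}
Since $U_t$ is unitary, $\wh S_t$ therefore preserves $\gamma_\beta$. Taking limits in $L^2(\gamma_\beta)$, we find that \eqref{eq:intertwine} holds almost everywhere for each $h\in\bfH$.

\subsection{Solutions and initial data}

As in \cite[Th.~2.5]{MPZ}, a \emph{solution} of \eqref{eq:formal} is a curve $(z,\eta)$ in $\bfZ\times\bfX$, with $z$ locally absolutely continuous, such that
\begin{subequations}\label{eq:micro}
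\begin{align}
\dot z_t&=\JA(z_t)\big(\rmD\HA(z_t)+\sfC^*\wh\bbP\eta_t\big)&&\text{for a.e. }t,\label{eq:micro-z}\\
\eta_t&=\wh S_t(\eta_0+\sfC z_0)-\sfC z_t+\int_0^tU_{t-s}\sfC\dot z_s\dd s&&\text{for all }t.\label{eq:micro-eta}
\end{align}
\end{subequations}
Let $g$ be a random variable with law $\gamma_\beta$. There are three kinds of initial data.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} \emph{Zero temperature.} Fix $(z_0,w_0)\in\bfZ\times\bfW$ and set $\eta_0:=w_0$.
\item\label{I2} \emph{Conditioned equilibrium.} Fix $(z_0,w_0)\in\bfZ\times\bfW$ and set $\eta_0:=w_0+(g-\wh\bbP g)$.
\item\label{I3} \emph{Full equilibrium.} Draw $z_0$ independently of $g$, with density proportional to $\ee^{-\beta V}$, and set $\eta_0:=g-\sfC z_0$ and $w_0:=\wh\bbP\eta_0$. The law of $(z_0,\eta_0)$ is by definition the Gibbs measure $\mu_\beta$.
\end{enumerate}
We treat them together by writing
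\begin{equation}\label{eq:data}
\eta_0=a+\theta g,\qquad a:=w_0-\theta\,\wh\bbP g\in\bfW,
\end{equation}
with $\theta=0$ in case \ref{I1} and $\theta=1$ in the other two.

\section{Compression and the reduced system}\label{s:reduction}

\subsection{The noise generated by the free bath}

The first lemma is classical in substance; see \cite{Doo42,LeT74} and \cite[Lemma~3.2]{MPZ}. We verify it directly.

\begin{lemma}[Langevin equation]\label{l:noise}
The process $\wh\bbP\wh S_tg$, $t\ge0$, has a continuous modification $Y$, and
\begin{equation}\label{eq:langevin}
Y_t=Y_0-\int_0^t\bbD Y_s\dd s+\Sigma B_t .
\end{equation}
Here $Y_0$ is centered Gaussian with covariance $\beta^{-1}\bbI$, and $B$ is a standard Brownian motion in $\bfW$ that is independent of $(\wh\bbP\wh S_rg)_{r\le0}$.
\end{lemma}

\begin{proof}
The process $Y_t:=\wh\bbP\wh S_tg$, $t\in\R$, is jointly measurable, and $\ip u{Y_t}=\wh{U_{-t}u}(g)$ for $u\in\bfW$ by \eqref{eq:intertwine}. Hence it is centered Gaussian, with
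\[
\E[Y_tY_r^*]=\beta^{-1}\bbP U_{t-r}|_\bfW=\beta^{-1}\ee^{-(t-r)\bbD}\qquad\text{for }r\le t.
\]
For $t\ge0$ put $N_t:=Y_t-Y_0+\int_0^t\bbD Y_s\dd s$ and $G_t:=\int_0^t\ee^{-s\bbD^*}\rmd s$. The pair $(N,Y)$ is jointly Gaussian. Since $(\partial_t+\bbD)\ee^{-(t-r)\bbD}=0$, the matrix $\E[N_tY_r^*]$ is constant in $t\ge\max\{r,0\}$. It thus vanishes for $r\le0$, which gives the independence. For $0\le r\le t$ it equals
\[
\E[N_rY_r^*]=\beta^{-1}\big(\bbI-\ee^{-r\bbD^*}+\bbD G_r\big)=\Sigma\Sigma^*G_r .
\]
Consequently, for $0\le s\le t$,
\[
\E[N_tN_s^*]=\Sigma\Sigma^*\Big(G_s+\int_0^sG_r\bbD^*\dd r\Big)=s\,\Sigma\Sigma^* .
\]
So $\Sigma^{-1}N$ has a modification $B$ that is a standard Brownian motion. The right-hand side of \eqref{eq:langevin} is then a continuous modification of $Y$. By Fubini's theorem, passing to this modification almost surely leaves the integral unchanged.
\end{proof}

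\subsection{The energy balance, forward and backward}

We now study \eqref{eq:sde} on its own. For $x=(z,w)\in\bfZ\times\bfW$ set $v:=w+\sfC z$ and
\[
\calH(x):=\HA(z)+\ip{\sfC z}{w}+\tfrac12\|w\|^2=V(z)+\tfrac12\|v\|^2 .
\]
Let $\nu_\beta$ be the probability measure with density $\rho$ proportional to $\ee^{-\beta\calH}$.

The sublevel sets of $\calH$ are compact. Indeed, if $\rmD V$ is $\ell$-Lipschitz, then the mean of $V$ over the unit ball $K_z$ around $z$ is at most $V(z)+\ell/2$. By Jensen's inequality,
\[
\ee^{-\beta(V(z)+\ell/2)}\le\frac1{|K_z|}\int_{K_z}\ee^{-\beta V}\longrightarrow0\qquad\text{as }\|z\|\to\infty .
\]

The drift in \eqref{eq:sde} is the $C^1$ vector field $b:=(\JA\rmD_z\calH,\,-\bbD v)$, and $\rmD_w\calH=v$. Since $\JA$ is skew-symmetric and divergence-free,
\begin{equation}\label{eq:b}
\ip{\rmD\calH}b=-\ip{\bbD v}v,\qquad \dive b=-\kappa .
\end{equation}
Given a point $x$ and any standard Brownian motion $B$ in $\bfW$, consider the two equations
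\begin{equation}\label{eq:pm}
x^\pm_t=x\pm\int_0^tb(x^\pm_s)\dd s+(0,\Sigma B_t).
\end{equation}
For each path of $B$, they are ordinary differential equations $\dot\xi=\pm b(\xi+(0,\Sigma B_t))$ for $\xi_t=x^\pm_t-(0,\Sigma B_t)$. They therefore have unique maximal solutions, which are adapted and depend continuously on $x$ and the path. Let $\tau_n^\pm$ be the first time at which $\calH(x^\pm_t)=\calH(x)+n$. By compactness of the sublevel sets, $\tau_n^\pm$ increases to the lifetime $\tau^\pm$.

\begin{lemma}[Energy martingales]\label{l:martingale}
For both signs, the process
\[
L^\pm_t:=\exp\Big[\pm\big(\beta\calH(x^\pm_t)-\beta\calH(x)-\kappa t\big)\Big]
\]
satisfies $\E L^\pm_{T\wedge\tau_n^\pm}=1$ for all $T\ge0$ and $n\ge1$.
\end{lemma}

\begin{proof}
By It\^o's formula, \eqref{eq:b}, and $\frac12\tr\Sigma\Sigma^*=\kappa/\beta$,
\begin{equation}\label{eq:balance}
\rmd\calH(x^\pm_t)=\big[\mp\ip{\bbD v_t}{v_t}+\kappa/\beta\big]\dd t+\ip{v_t}{\Sigma\dd B_t}.
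\end{equation}
The process $M_t:=\beta\int_0^t\ip{v_s}{\Sigma\dd B_s}$ has quadratic variation $\langle M\rangle_t=2\beta\int_0^t\ip{\bbD v_s}{v_s}\dd s$. Hence \eqref{eq:balance} says that $L^\pm=\exp\big(\pm M-\frac12\langle M\rangle\big)$. Stopped at $T\wedge\tau_n^\pm$, this is a bounded local martingale, and therefore a martingale.
\end{proof}

\begin{lemma}[Global existence and stationarity]\label{l:stationary}
For every $x$ we have $\tau^+=\infty$ almost surely. If $x_0\sim\nu_\beta$ is independent of $B$, then the solution $(x_t)_{t\ge0}$ of \eqref{eq:sde} starting from $x_0$ is stationary.
\end{lemma}

\begin{proof}
Fix $T>0$. With the upper sign, Lemma~\ref{l:martingale} gives $\Prob(\tau_n^+\le T)\le\ee^{\kappa T-\beta n}$, which proves the first claim. With the lower sign, and letting $n\to\infty$, it gives
\begin{equation}\label{eq:super}
\E\big[L^-_T\One_{\{\tau^->T\}}\big]\le1\qquad\text{for every starting point.}
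\end{equation}

Now drive the `$+$' equation by $B$, and the `$-$' equation by the Brownian motion $\wt B_s:=B_{T-s}-B_T$, $0\le s\le T$. For a fixed path, let $\Phi^\pm$ be their time-$T$ maps, defined on the open sets $O^\pm$ of starting points whose solution exists on $[0,T]$. A curve $s\mapsto x_s$ solves the first equation if and only if $s\mapsto x_{T-s}$ solves the second. Thus $\Phi^-\colon O^-\to O^+$ is the inverse of $\Phi^+$. Both maps are $C^1$, and Liouville's formula for ordinary differential equations gives
\[
\det\rmD\Phi^-=\exp\Big(-\int_0^T\dive b(x_s^-)\dd s\Big)=\ee^{\kappa T}.
\]
For a Borel set $A$, the substitution $x=\Phi^-(\bar x)$ and Fubini's theorem yield
\begin{equation}\label{eq:substitution}
\begin{aligned}
\Prob(x_T\in A)&=\E\int_{O^+}\One_A(\Phi^+(x))\,\rho(x)\dd x
=\E\int_{A\cap O^-}\ee^{\kappa T}\rho(\Phi^-(\bar x))\dd\bar x\\
&=\int_A\E\big[L_T^-\One_{\{\tau^->T\}}\big]\,\rho(\bar x)\dd\bar x
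\ \overset{\eqref{eq:super}}\le\ \nu_\beta(A),
\end{aligned}
\end{equation}
where $L^-$ and $\tau^-$ refer to the starting point $\bar x$. The same inequality holds for the complement of $A$, so it is an equality, and $x_T\sim\nu_\beta$.

The pairs $(x_T,B_{T+\cdot}-B_T)$ and $(x_0,B)$ therefore have the same law. The solution map of \eqref{eq:sde} sends them to $(x_{T+t})_{t\ge0}$ and $(x_t)_{t\ge0}$, which proves stationarity.
\end{proof}

\subsection{The coarse-grained equations}

\begin{theorem}[{Coarse-graining; \cite[Th.~3.3]{MPZ}}]\label{th:reduction}
In each of the cases \ref{I1}--\ref{I3}, the system \eqref{eq:micro} almost surely has a unique solution on $[0,\infty)$, and $\wh\bbP\eta_t$ has a continuous modification $w_t$. The pair $(z_t,w_t)$ starts at $(z_0,w_0)$ and has the following properties.
\begin{enumerate}
\item In case \ref{I1}, $\eta_t\in\bfH$, $w_t=\bbP\eta_t$, and
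\[
\dot z_t=\JA(z_t)\big(\rmD\HA(z_t)+\sfC^*w_t\big),\qquad\dot w_t=-\bbD(w_t+\sfC z_t).
\]
\item In case \ref{I2}, it solves \eqref{eq:sde} with a standard Brownian motion $B$ in $\bfW$.
\item In case \ref{I3}, it is a stationary solution of \eqref{eq:sde}, with $B$ independent of $(z_0,w_0)$. Its law at each time is $\nu_\beta$, which is the image of $\mu_\beta$ under $(z,\eta)\mapsto(z,\wh\bbP\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Y$ and $B$ from Lemma~\ref{l:noise}. Call a time $t$ \emph{regular} if $\wh S_tg\in\bfX_0$ and $\wh\bbP\wh S_tg=Y_t$; if $\theta=0$, call every time regular. Each fixed time is almost surely regular, so almost surely almost every time is.

Let $z$ be any locally absolutely continuous curve starting at $z_0$, and define $\eta$ by \eqref{eq:micro-eta}. By \eqref{eq:data} we have $\eta_t-\theta\wh S_tg\in\bfH$. At regular times, \eqref{eq:compression} therefore gives $\wh\bbP\eta_t=w_t:=\theta Y_t+r_t$, where
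\[
r_t:=\ee^{-t\bbD}(a+\sfC z_0)-\sfC z_t+\int_0^t\ee^{-(t-s)\bbD}\sfC\dot z_s\dd s .
\]
This $r$ is the solution of $\dot r=-\bbD(r+\sfC z)$ with $r_0=a$. Adding $\theta$ times \eqref{eq:langevin}, we see that $w$ is the unique continuous solution of the linear equation
\[
w_t=w_0-\int_0^t\bbD(w_s+\sfC z_s)\dd s+\theta\,\Sigma B_t .
\]
Consequently, $(z,\eta)$ solves \eqref{eq:micro} if and only if $z$ is the first component of a continuous solution $x=(z,w)$ of
\begin{equation}\label{eq:reduced}
x_t=x_0+\int_0^tb(x_s)\dd s+\theta\,(0,\Sigma B_t).
\end{equation}

It remains to solve \eqref{eq:reduced}, for which uniqueness holds pathwise. In case \ref{I1}, $\calH$ is non-increasing by \eqref{eq:b}, so the solution is global. In case \ref{I2} it is global by Lemma~\ref{l:stationary}. In case \ref{I3}, the three objects $z_0$, $w_0+\sfC z_0=Y_0$, and $B$ are independent. Hence $x_0$ is independent of $B$ and has density proportional to $\ee^{-\beta V(z)}\ee^{-\beta\|w+\sfC z\|^2/2}=\ee^{-\beta\calH(x)}$. By Lemma~\ref{l:stationary} the solution is global and stationary.
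\end{proof}

\section{GENERIC}\label{s:generic}

\subsection{Deterministic and stochastic GENERIC}

A \emph{GENERIC system} on a Euclidean space $\bfY$ consists of functions $\calE,\calS$ and operator fields $\bbJ,\bbK$ with three properties. The field $\bbJ$ is skew-symmetric, and the bracket $\ip{\rmD f_1}{\bbJ\rmD f_2}$ satisfies Jacobi's identity. The field $\bbK$ is symmetric and non-negative. Finally, $\bbJ\rmD\calS=0$ and $\bbK\rmD\calE=0$.

The associated \emph{GENERIC ODE} is $\dot y=\bbJ\rmD\calE+\bbK\rmD\calS$. The \emph{GENERIC SDE} has the additional drift $\dive\bbK$ and an It\^o noise whose intensity $\sigma$ satisfies the fluctuation--dissipation relation $\sigma\sigma^*=2\bbK$.

\subsection{The coarse-grained equations in GENERIC form}

On $\bfY:=\bfZ\times\bfW\times\R$, with points $y=(z,w,e)$ and again $v=w+\sfC z$, the components introduced in \cite{MPZ} are $\calE_\GEN:=\calH(z,w)+e$, $\calS_\GEN:=\beta e$, and
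\begin{gather*}
\bbJ_\GEN:=\begin{pmatrix}\JA(z)&0&0\\0&-\Dskw&0\\0&0&0\end{pmatrix},\qquad
\Sigma_\GEN:=\begin{pmatrix}0\\\Sigma\\-\ip v{\Sigma\,\cdot}\end{pmatrix},\\
\bbK_\GEN:=\frac1\beta\begin{pmatrix}0&0&0\\0&\Dsym&-\Dsym v\\0&-\ip{\Dsym v}\cdot&\ip{\Dsym v}v\end{pmatrix}.
\end{gather*}

\begin{theorem}[{GENERIC form; \cite[Th.~4.10]{MPZ}}]\label{th:generic}
These components form a GENERIC system, and $\Sigma_\GEN\Sigma_\GEN^*=2\bbK_\GEN$. Let $(z_t,w_t)$ be as in Theorem~\ref{th:reduction}, fix $e_0\in\R$, and set
\[
e_t:=e_0+\calH(z_0,w_0)-\calH(z_t,w_t),\qquad y_t:=(z_t,w_t,e_t).
\]
\begin{enumerate}
\item In case \ref{I1}, $\dot e_t=\ip{\bbD v_t}{v_t}$, and $\dot y=\bbJ_\GEN\rmD\calE_\GEN+\bbK_\GEN\rmD\calS_\GEN$.
\item In cases \ref{I2} and \ref{I3},
\begin{align*}
\rmd e_t&=\big[\ip{\bbD v_t}{v_t}-\beta^{-1}\tr\bbD\big]\dd t-\ip{v_t}{\Sigma\dd B_t},\\
\rmd y_t&=\big[\bbJ_\GEN\rmD\calE_\GEN+\bbK_\GEN\rmD\calS_\GEN+\dive\bbK_\GEN\big](y_t)\dd t+\Sigma_\GEN(y_t)\dd B_t .
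\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
The equations for $e$ are \eqref{eq:b} and \eqref{eq:balance}. We have $\rmD\calE_\GEN=(\rmD_z\calH,v,1)$ and $\rmD\calS_\GEN=(0,0,\beta)$. The operator $\bbJ_\GEN$ is the direct sum of the Poisson operator $\JA$ on $\bfZ$ and a constant skew-symmetric operator on $\bfW\times\R$. It is thus a Poisson operator, and it annihilates $\rmD\calS_\GEN$.

Define $\bbG(y)\colon\bfW\to\bfY$ by $\bbG u:=(0,u,-\ip vu)$. Then
\[
\bbK_\GEN=\beta^{-1}\bbG\Dsym\bbG^*,\qquad\Sigma_\GEN=\bbG\Sigma,\qquad\bbG^*\rmD\calE_\GEN=v-v=0 .
\]
Hence $\bbK_\GEN=\frac12\Sigma_\GEN\Sigma_\GEN^*$ is symmetric and non-negative, and it annihilates $\rmD\calE_\GEN$. Finally,
\begin{align*}
\bbJ_\GEN\rmD\calE_\GEN&=(\JA\rmD_z\calH,\,-\Dskw v,\,0),\\
\bbK_\GEN\rmD\calS_\GEN&=(0,\,-\Dsym v,\,\ip{\bbD v}v),\\
\dive\bbK_\GEN&=(0,\,0,\,-\kappa/\beta).
\end{align*}
The first two lines add up to the drift of $y$ in case \ref{I1}, and all three to its drift in the other cases.
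\end{proof}

\begin{remark}[The variable $e$ as a microscopic energy]
In case \ref{I1}, \eqref{eq:micro-eta} shows that $U_{-t}(\eta_t+\sfC z_t)$ has derivative $U_{-t}\sfC\dot z_t$. Therefore
\[
\frac{\rmd}{\rmd t}\,\frac12\|\eta_t-w_t\|^2
=\frac{\rmd}{\rmd t}\,\frac12\big(\|\eta_t+\sfC z_t\|^2-\|v_t\|^2\big)
=\ip{v_t}{\sfC\dot z_t-\dot v_t}=\ip{\bbD v_t}{v_t}.
\]
For $e_0=0$ we obtain $e_t=\frac12\|\eta_t\|^2-\frac12\|w_t\|^2$. This is the form in which the result is announced in \cite[Sec.~1.4]{MPZ}.
\end{remark}

\section{Conclusion and discussion}\label{s:discussion}

The compression property enters only in the passage from \eqref{eq:micro} to \eqref{eq:reduced}. After that, existence, stationarity, and the equation for $e$ all follow from the two identities \eqref{eq:b}, the relation $\beta\Sigma\Sigma^*=\bbD+\bbD^*$, and the compactness of the sublevel sets of $\calH$.

\subsection{Relation with the original proof}

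The model, the two theorems, and the GENERIC components are due to \cite{MPZ}. So are the covariance of $Y$ and the projection of \eqref{eq:micro-eta}. The simplification lies in the following points.

\paragraph{Existence.} The original proof constructs the microscopic flow by a contraction argument for an integro-differential equation with $L^2_{\mathrm{loc}}$ forcing \cite[Lemma~2.4, Th.~2.5]{MPZ}. Reading the projection as an equivalence removes this step.

\paragraph{Stationarity.} The longest step of the original proof is the invariance of $\mu_\beta$ \cite[Th.~2.7]{MPZ}. It uses a continuity equation on $\bfZ\times\bfX$ with a discontinuous vector field, cylindrical test functions, and a limit of finite-dimensional projections. It also assumes that $\JA$ and its derivative are bounded and that $\|\rmD V\|\ee^{-\beta V}$ is integrable. Here this step is replaced by the finite-dimensional substitution \eqref{eq:substitution}, and neither assumption is used.

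A second route is indicated in \cite[Rem.~3.6]{MPZ}, where $\nu_\beta$ is shown to solve the stationary Fokker--Planck equation. To deduce invariance from this, one needs a uniqueness theorem for a degenerate Fokker--Planck equation, or Echeverr\'{\i}a's theorem \cite{Ech82} together with well-posedness of the martingale problem. Lemma~\ref{l:stationary} requires no such result. Its only use of stochastic calculus is the energy balance \eqref{eq:balance}, which is part of the statement of Theorem~\ref{th:generic} in any case.

\subsection{Relation with other results in the literature}

Langevin equations were derived from linear heat baths in \cite{FKM65,Zwa73}. Rigorous infinite-dimensional treatments include \cite{JaP98} and, with finitely many auxiliary Markovian variables, \cite{EPR99}. The observation that a dilation of a semigroup satisfies a Langevin equation, which underlies Lemma~\ref{l:noise}, goes back to Lewis and Thomas \cite{LeT74}; see also \cite{EvL77}.

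The tools combined in Lemmas~\ref{l:martingale} and~\ref{l:stationary} are known as well. The exclusion of blow-up is Khasminskii's Lyapunov argument \cite[Ch.~3]{Kha12}. Transporting a density by the inverse of a stochastic flow is standard \cite[Ch.~4]{Kun90}. Exponential identities that link time reversal, heat, and volume contraction are the basis of fluctuation relations \cite{ChG08}. The passage from sub-invariance to invariance by conservation of mass is familiar from the theory of diffusion semigroups \cite{BKR09}. What we add is their use in this problem, where they let the GENERIC energy equation do the work of the infinite-dimensional analysis.

Factorizations of the Onsager operator like the one in Section~\ref{s:generic} are common in the GENERIC literature \cite{Ott05}. Peletier and Seri \cite{PeS25} have since given a coordinate-free formulation of GENERIC SDEs, which starts from the macroscopic equation.

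\appendix

\section{Negative times and the microscopic Gibbs measure}\label{app}

In \cite{MPZ} the microscopic flow is defined for all $t\in\R$ and preserves $\mu_\beta$. We show that these facts follow from the results above. The one additional tool is Girsanov's theorem.

\begin{proposition}
In each of the cases \ref{I1}--\ref{I3}, the solution of \eqref{eq:micro} almost surely extends uniquely to $t\in\R$. In case \ref{I3}, the process $x_t=(z_t,w_t)$ is stationary on $\R$, and $(z_t,\eta_t)\sim\mu_\beta$ for all $t\in\R$.
\end{proposition}

\begin{proof}
\emph{Step 1: Negative times.} The substitution $t\mapsto-t$ turns \eqref{eq:micro} into the same system with $-\JA$ and $U_{-t}$ in place of $\JA$ and $U_t$. Taking adjoints in \eqref{eq:compression} shows that $\bbD$ is then replaced by $\bbD^*$. Theorem~\ref{th:reduction} therefore provides the extension. From now on we consider case \ref{I3}. The process $(x_{-t})_{t\ge0}$ solves an equation with noise intensity $\Sigma$ and drift
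\[
b':=(-\JA\rmD_z\calH,\,-\bbD^*v)=-b-(0,\beta\Sigma\Sigma^*v).
\]
It is a function of $z_0$ and $(Y_r)_{r\le0}$, and so it is independent of $B$.

\emph{Step 2: Stationarity on $\R$.} Let $F\ge0$ be a measurable functional of paths on $[0,T]$. The substitution in \eqref{eq:substitution} gives
\[
\E F\big((x_{T-s})_{s\le T}\big)
=\lim_{n\to\infty}\int\E\big[F(x^-)\,L^-_T\One_{\{\tau_n^->T\}}\big]\,\nu_\beta(\rmd\bar x).
\]
By Girsanov's theorem, $\wt B_t+\beta\int_0^{t\wedge\tau_n^-}\Sigma^*v_s\dd s$ is a Brownian motion under the probability measure with density $L^-_{T\wedge\tau_n^-}$. Under that measure $x^-$ solves the equation with drift $b'$ until time $\tau_n^-$. This equation has pathwise unique global solutions, so the limit equals $\E F\big((x_{-s})_{s\le T}\big)$.

Thus the segments $(x_t)_{0\le t\le T}$ and $(x_{t-T})_{0\le t\le T}$ have the same law. Each is continued by solving \eqref{eq:sde} with an independent Brownian motion. Hence $(x_{t-T})_{t\ge0}$ has the law of $(x_t)_{t\ge0}$ for every $T>0$, and $x$ is stationary on $\R$.

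\emph{Step 3: Invariance of $\mu_\beta$.} Put $\zeta_t:=\eta_t+\sfC z_t$. For $h\in\bfH$, \eqref{eq:micro-eta} and \eqref{eq:intertwine} give
\[
\wh h(\zeta_t)=\wh{U_{-t}h}(g)+\int_0^t\ip h{U_{t-r}\sfC\dot z_r}\dd r\qquad\text{almost surely.}
\]
This expression is linear in $h$ and continuous in probability. If $h=U_{-s}u$ with $u\in\bfW$ and $s\in\R$, comparison with the same formula for $\wh u(\zeta_{t+s})=\ip u{v_{t+s}}$ yields
\[
\wh h(\zeta_t)=\ip u{v_{t+s}}-\int_0^s\ip u{U_{s-r}\sfC\dot z_{t+r}}\dd r .
\]
This is a fixed functional of the shifted path $x_{t+\cdot}$. If instead $h$ is orthogonal to every $U_s\bfW$, then $\wh h(\zeta_t)=\wh{U_{-t}h}(g)$ is centered Gaussian with variance $\|h\|^2/\beta$. It is independent of $(z_0,Y)$, and hence of $x$.

These two kinds of vectors span a dense subspace of $\bfH$. By Step~2, the law of $(z_t,\wh h(\zeta_t))$ is independent of $t$ for $h$ in this subspace, and by continuity for all $h\in\bfH$. The characteristic function of $(z_t,\zeta_t)$ is therefore constant in $t$, and $(z_t,\eta_t)\sim\mu_\beta$.
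\end{proof}

\end{document}
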